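\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
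\newcommand{\QF}{\mathcal{Q}\mathrm{Form}}
\newcommand{\GWs}{\mathbf{GW}}
\newcommand{\Ks}{\mathbf{K}}
\newcommand{\heart}{\heartsuit}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\quis}{quis}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\ev}{ev}

\title[Hermitian $K$-theory of exact $\infty$-categories]{Hermitian $K$-theory of exact $\infty$-categories.\\ Stable envelopes and weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an exact $\infty$-category with a quadratic functor has the same Grothendieck-Witt space as its stable envelope. This was known for ordinary exact categories, by Schlichting and Marlowe--Schlichting, and in the split exact case, by Hebestreit--Steimle. We deduce a formula for the Grothendieck-Witt space of an arbitrary exact form category with weak equivalences, with no assumption on the existence of cones. The formula gives a criterion for this space to agree with that of the derived category, and an example in which it does not.
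\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Sch21}, Schlichting attaches a Grothendieck-Witt space $GW(\E,Q)$ to an exact category $\E$ with a strong duality and a quadratic functor $Q$ valued in abelian groups. The main theorem of \cite{Sch24}, Theorem 10.5 there, says that for a suitable extension of $Q$ to bounded complexes the map
\begin{equation}\label{eq:old}
GW(\E,Q)\longrightarrow GW(\Ch_b\E,\quis,Q)
\end{equation}
is a homotopy equivalence. Marlowe and Schlichting \cite{MS24} identify the target with the Grothendieck-Witt space, in the sense of \cite{CDH2}, of a Poincar\'e structure on the bounded derived $\infty$-category. There are two restrictions in (\ref{eq:old}). The category $\E$ is an ordinary category with discrete groups of forms, and its weak equivalences are the isomorphisms.

In this paper we remove the first restriction and determine what happens without the second. Let $\E$ be an exact $\infty$-category with a quadratic functor $Q$ valued in connective spectra (Definition \ref{def:form}). Our main result (Theorem \ref{thm:main}) extends $Q$ to a Poincar\'e structure $\Phi$ on the stable envelope $\St\E$, for which there is a homotopy equivalence
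\begin{equation}\label{eq:new}
GW(\E,Q)\stackrel{\sim}{\longrightarrow} GW(\St\E,\Phi).
\end{equation}
We do not assume that $\E$ is $\mathbb Z$-linear, split exact or idempotent complete, nor that $2$ is invertible. The equivalence comes from a Theorem of the Heart (Theorem \ref{thm:heart}): a Poincar\'e $\infty$-category with a bounded heart structure has the Grothendieck-Witt space of its heart, provided that the duality preserves the heart and that the negative homotopy classes of forms on the heart are killed by admissible epimorphisms. The last condition cannot be relaxed by a single degree (Example \ref{ex:sharp}).

Besides the case of ordinary categories, (\ref{eq:new}) was known when all exact sequences split, by the parametrised surgery of Hebestreit and Steimle \cite{HS}. In that case they also identify both sides with a group completion, which we do not reprove. They point out in their introduction that their theorem and that of \cite{Sch24}, \cite{MS24} are incomparable in generality; the equivalence (\ref{eq:new}) covers both settings. Its analogue in algebraic $K$-theory is due to Saunier \cite{Sau} and Saunier--Winges \cite{SW}, with a second proof by Harpaz--Marlowe \cite{HM}.

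Now let $w$ be any class of weak equivalences on $(\E,Q)$. The cofibres in $\St\E$ of the maps in $w$ form an exact $\infty$-category $\HH$, and $\Sigma\Phi$ restricts to a quadratic functor on it. Write $(\St\HH,\Psi)$ for its stable envelope. We prove (Theorem \ref{thm:loc}) that
\begin{equation}\label{eq:loc}
GW(\E,w,Q)\simeq\Omega^\infty\cofib\big(\GWs(\St\HH,\Omega\Psi)\to\GWs(\St\E,\Phi)\big),
\end{equation}
where $\GWs$ is the Grothendieck-Witt spectrum. In particular there is a homotopy fibration
$$GW(\E,Q)\longrightarrow GW(\E,w,Q)\longrightarrow|\QF(\HH)|$$
whose base is the form $Q$-construction of $\HH$. By comparison, the Fibration Theorem \cite[Theorem 9.3]{Sch24} needs a strong symmetric cone, and \cite{MS24} needs a complicial structure. Even for an ordinary category $\E$ we need the generality of (\ref{eq:new}) here, since $\HH$ is neither ordinary nor split exact once $\E$ has a non-zero acyclic object. For rings, fibrations of this shape go back to Karoubi \cite{Kar}; see also \cite{NR} for $K$-theory.

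It is natural to expect that (\ref{eq:old}) holds for every $w$, once $\quis$ is replaced by the class generated by $\quis$ and $w$. In $K$-theory, Hiranouchi and Mochizuki \cite{HiMo} prove statements of this kind under additional axioms. We show that $GW(\E,w,Q)$ is the Grothendieck-Witt space of the derived category of $(\E,w)$ if $\E$ is split exact or has enough acyclic objects (Theorem \ref{thm:pos}). In general the expectation is false, already for a hyperbolic ordinary category (Theorem \ref{thm:neg}).

As in \cite{HS}, whose method is modelled on \cite{GRW}, our tool is algebraic surgery. We first use Additivity to reduce to cobordisms with handles in a single degree (Corollary \ref{cor:compare}). It then suffices to contract the category of surgery data on one quadratic space at a time (Lemma \ref{lem:surgery}).

From now on, category means small $\infty$-category. We write $i\C$ for the core and $|\C|$ for the classifying space of $\C$, and $Y/X$ for the cofibre of a map $X\to Y$. A functor is called a homotopy equivalence if it induces one on classifying spaces. Theorem A is Quillen's \cite{Qui}.

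\part{Exact form $\infty$-categories}

\section{The form $Q$-construction}

Recall \cite[\S1]{CDH1} that a \emph{Poincar\'e category} is a stable category $\C$ with a reduced $2$-excisive functor $\Phi:\C^{op}\to\Sp$ whose cross effect has the form $B(X,Y)=\hom(X,DY)$, such that the induced map $X\to DDX$ is an equivalence. The \emph{linear part} $\Lambda$ is the exact functor given by the cofibre sequence $B(X,X)_{hC_2}\to\Phi(X)\to\Lambda(X)$. A fibre sequence $L\to U\to N$ in $\C$ gives fibre sequences
\begin{gather}
\Phi(N)\longrightarrow\Phi(U)\longrightarrow\Phi(L)\times_{B(L,L)}B(U,L),\label{eq:F1}\\
\Phi(N)\longrightarrow\fib\big(\Phi(U)\to\Phi(L)\big)\longrightarrow B(N,L).\label{eq:F2}
\end{gather}
A \emph{form} on $X$ is a point of $\Omega^\infty\Phi(X)$. It makes $X$ a \emph{quadratic space} if the associated map $X\to DX$ is an equivalence. An \emph{exact subcategory} of $\C$ is a full subcategory which contains $0$ and is closed under extensions. Its \emph{inflations} and \emph{deflations} are the maps whose cofibre, respectively fibre, it contains. A \emph{form subcategory} is an exact subcategory $\E$ closed under $D$. We write $i\Quad(\E)$ for the space of quadratic spaces with underlying object in $\E$.

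Let $\RR_n\C$ be the category of diagrams $(F_{ij})_{0\le i\le j\le n}$ in $\C$, with maps $F_{ij}\to F_{i'j'}$ for $i\le i'\le j'\le j$, such that $F_{ij}\simeq F_{ij'}\times_{F_{i'j'}}F_{i'j}$. With $\Phi_n(F)=\lim\Phi(F_{ij})$, this is a Segal object in Poincar\'e categories, and $i\Quad(\RR_\bullet\C)$ is a complete Segal space; see \cite[\S2]{CDH2}, where $\RR_n$ is called $\mathrm Q_n$. The \emph{kernel} and \emph{cokernel} of a span $Y\leftarrow U\to X$ are $\fib(U\to Y)$ and $X/U$. We write $K_jF$ and $C_jF$ for the kernel and cokernel of $F_{j-1,j-1}\leftarrow F_{j-1,j}\to F_{jj}$. Then $K_jDF\simeq DC_jF$. An object $F$ of $\RR_n\C$ is the same as a filtration of $F_{nn}$, with \emph{graded pieces}
$$K_nF,\ \dots,\ K_1F,\ F_{00},\ C_1F,\ \dots,\ C_nF.$$
The duality dualises these pieces and reverses their order. For an exact subcategory $\T$, let $\RR_n\T$ consist of the diagrams with graded pieces in $\T$. Then $i\RR_\bullet\T$ is the nerve of Quillen's category $\Q\T$.

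\begin{definition}
Let $\E$ be a form subcategory and $\T$ an exact subcategory of $\C$. We denote by $\RR^\T_n\E\subset\RR_n\C$ the form subcategory of those $F$ with $F_{jj}\in\E$, $K_jF\in\T$ and $C_jF\in D\T$ for all $j$. Let $\QF^\T(\E)$ be the category with nerve $i\Quad(\RR^\T_\bullet\E)$. The \emph{form $Q$-construction} and the \emph{Grothendieck-Witt space} of $\E$ are
$$\QF(\E)=\QF^\E(\E),\qquad GW(\E)=\fib\big(|\QF(\E)|\to|\Q\E|\big).$$
\end{definition}

For $\E=\C$ we get the space $GW(\C,\Phi)$ of \cite{CDH2}, by the Bott--Genauer sequence proved there.

\begin{remark}\label{rem:intrinsic}
These constructions depend only on the exact category $\E$ and on $Q=\tau_{\ge0}\Phi|_\E$. Indeed, $\RR_n\E$ consists of diagrams of exact squares in $\E$, and the space of forms on $F$ is $\lim\Omega^\infty Q(F_{ij})$. A form is non-degenerate if it is so on each $F_{jj}$ and if each square with corners $F_{ij}$, $F_{ii}$, $F_{jj}$, $DF_{ij}$ is exact. We therefore also write $GW(\E,Q)$. For an ordinary category with discrete $Q$ we recover the definitions of \cite[\S2]{Sch24}.
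\end{remark}

For a quadratic space $(X,q)$, let $\Iso(X)\to\C$ be the right fibration whose fibre over $L$ is
$$I(L)=\fib\big(\Map(L,X)\to\Omega^\infty\Phi(L),\ f\mapsto f^*q\big).$$
Its objects are the \emph{isotropic objects} of $X$. For such an object put $L^\perp=\fib(X\simeq DX\to DL)$. The null-homotopy of $q|_L$ lifts $L\to X$ to $L^\perp$, and we put $X_L=L^\perp/L$. The next lemma is a form of the surgery equivalence \cite[\S2.4]{CDH2}; compare also \cite{HS}. We include a proof of the version we need.

\begin{lemma}\label{lem:slice}
Taking kernels defines a natural equivalence $\QF(\C)_{/X}\simeq\Iso(X)^{op}$. An isotropic object $L$ corresponds to the span $X_L\leftarrow L^\perp\to X$, and a map $L\to L'$ corresponds to an arrow $X_{L'}\to X_L$ with kernel $L'/L$.
\end{lemma}

\begin{proof}
A $p$-simplex of the slice is a quadratic space $F$ in $\RR_{p+1}\C$ with last vertex $X$. For $i\le j\le p$, the fibre of $F_{i,p+1}\to F_{ij}$ has form-preserving maps to $X$ and to $0$, so it is an isotropic object of $X$. This diagram in $\Iso(X)$ inverts the maps which change only $i$. It therefore factors uniquely through the localisation $(i,j)\mapsto j\in[p]^{op}$. This defines the functor, and it suffices to show that it is an equivalence on spaces of objects and of arrows.

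A span of forms ending in $(X,q)$ consists of maps $L\to U\to X$ and a lift of $q|_U$ to $\Phi(U/L)$. By (\ref{eq:F1}), such a lift is a null-homotopy of $q|_L$ together with a map $U\to L^\perp$ under $L$ and over $X$. Non-degeneracy can be tested on $X$, on the kernel and on the cokernel. The last two tests are dual to each other, and say that $X/U\to DL$, or equivalently $U\to L^\perp$, is an equivalence. So the space of non-degenerate spans is $i\Iso(X)$.

Now fix $L$. By what we have just proved, the arrows of the slice with target $X_L\to X$ form the space $i\Iso(X_L)$. Our functor sends $N\in\Iso(X_L)$ to $L\to N\times_{X_L}L^\perp$. We compare fibres over a given map $L\to L'$ in $\C$ with cofibre $N$. On one side we have a map $L'\to L^\perp$ under $L$, with a null-homotopy of the induced form on $N$. On the other we have a map $L'\to X$ under $L$, with a null-homotopy of the resulting point of $\fib(\Phi(L')\to\Phi(L))$. These agree by (\ref{eq:F2}), since a null-homotopy of the image of that point in $B(N,L)$ is a lift of $L'\to X$ to $L^\perp$ under $L$.
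\end{proof}

\section{Additivity for form subcategories}

Throughout this section $(\C,\Phi)$ is a Poincar\'e category. The proof of the following theorem adapts those of \cite[\S3, Theorem 2]{Qui} and \cite[Theorem 3.1]{Sch24}.

\begin{theorem}[Additivity]\label{thm:add}
Let $\E$ be a form subcategory and $\T$ an exact subcategory of $\C$. If $\T\subset\E$, then
$$(\ev_0,K_1,\dots,K_p):\QF(\RR_p^\T\E)\longrightarrow\QF(\E)\times(\Q\T)^p$$
is a homotopy equivalence. If $\T[1]\subset\E$, the same holds with evaluation $\ev_p$ at the last vertex in place of $\ev_0$.
\end{theorem}

\begin{proof}
Assume that $\T\subset\E$. Put $\M=\RR_p^\T\E$ and $\A=\RR^\T_{p-1}\E$, embedded in $\M$ by the last degeneracy. Let $h:\M\to\A$ be restriction to $[p-1]$, and let $r=K_p$. By induction it suffices to show that $(h,r):\QF(\M)\to\QF(\A)\times\Q\T$ is a homotopy equivalence.

Let $\LL\subset\RR_p\C$ consist of the objects whose graded pieces other than $K_p$ vanish. We identify $\LL$ with $\C$, and so regard $\T$ as a subcategory of $\LL\cap\M$. Then $\Phi_p$ vanishes on $\LL$, and $r$ is right adjoint to the inclusion of $\LL$. An object $X$ lies in $\M$ if and only if $rX,rDX\in\T$ and $hX\in\A$.

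Call an arrow of $\Q\T$ injective if its kernel vanishes, and surjective if its cokernel vanishes. Forming the push-out of a span factors it as an injective arrow followed by a surjective one, and the space of such factorisations is contractible. If an arrow $g:Y\to X$ of $\QF(\M)$ has kernel $L$, then $r(g)$ has kernel $rL$ and cokernel $rDL$. We say that $g$ has \emph{type I} if $L\in D\T$, and \emph{type S} if $rDL=0$, that is, if $r(g)$ is surjective.

(a) \emph{The space of factorisations of $g$ as an arrow of type I followed by one of type S is contractible.} By Lemma \ref{lem:slice}, a factorisation in $\QF(\RR_p\C)$ is a map $L'\to L$, and the two factors have kernels $L/L'$ and $L'$. The conditions on types say that $D(L/L')\to DL$ is the counit $rDL\to DL$. For this choice $L'$ lies in $\M$. So does the middle object $X_{L'}$, being an extension of $L/L'$, $Y$ and $D(L/L')$.

(b) \emph{The functor $r$ identifies the space of arrows of type I with source $Y$ and the space of injective arrows with source $rY$.} Reversing spans in Lemma \ref{lem:slice}, an arrow with source $Y$ and cokernel $N[1]$ is an isotropic object $N$ of $Y$. It is an arrow of type I in $\QF(\M)$ exactly when $N[1]\in\T$. In that case $\Phi_p(N)=0$, so the isotropic structure is just a map $N\to Y$, or equivalently a map $N\to rY$. The latter is the same as an injective arrow $rY\to rY/N$.

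Fix $T\in\Q\T$, and let $\K=(r\downarrow T)$. Let $\K'\subset\K$ be the full subcategory of those $(X,rX\to T)$ whose structure arrow is surjective. An arrow of $\K$ with target in $\K'$ has its source in $\K'$ if and only if it has type S. Let $y\in\K$. By (b) and the factorisation in $\Q\T$, the space of arrows of type I from $y$ to objects of $\K'$ is contractible; let $u:y\to y'$ be one of them. Since $\K\to\QF(\M)$ is a right fibration, (a) now shows that composition with $u$ identifies the space of arrows from $y'$ to objects of $\K'$ with the space of arrows from $y$ to objects of $\K'$. Hence $\K'\subset\K$ has a left adjoint.

The full subcategory of $\K'$ where $rX=0$ is $\QF(\A)$, as there is a contractible space of surjective arrows $0\to T$. Its inclusion has a right adjoint. Indeed, by Lemma \ref{lem:slice} its comma category over $X$ is opposite to the category of those $L\in\Iso(X)$ with $L,X_L\in\M$, $rDL=0$ and $rL\stackrel{\sim}{\to}rX$, the morphisms being the maps with cofibre in $\M$. The counit $rX\to X$ is such an object. The space of maps from it to $L$ in $\Iso(X)$ is $\Map_{/rX}(rX,rL)\simeq*$, and the cofibre $hL$ lies in $\M$. So it is initial.

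It follows that $h:(r\downarrow T)\to\QF(\A)$ is a homotopy equivalence for every $T$. Taking the colimit of classifying spaces over $T\in\Q\T$ proves the first statement.

Now let $\T[1]\subset\E$, and put $\T'=D(\T[1])\subset\E$. Reversing $[p]$ identifies $\RR_p^\T\E$ with $\RR_p^{\T'}\E$. So $(\ev_p,C_1[-1],\dots,C_p[-1])$ is a homotopy equivalence to $\QF(\E)\times(\Q\T')^p$. On quadratic spaces we have $C_j\simeq DK_j$. Thus $C_j[-1]$ is the composite of $K_j$ with the equivalence $\Q\T\simeq\Q\T'$ induced by $D[-1]$.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $\A\subset\B$ be form subcategories and $\T$ an exact subcategory of $\C$. Suppose that each of $\A$ and $\B$ contains one of $\T$ and $\T[1]$. If
$$\QF^{\RR_n\T}(\RR_n\A)\longrightarrow\QF^{\RR_n\T}(\RR_n\B)$$
is a homotopy equivalence for all $n\ge0$, then so is $\QF(\A)\to\QF(\B)$.
\end{corollary}

\begin{proof}
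Put $a_p=|\QF(\RR_p^\T\A)|$ and $b_p=|\QF(\RR_p^\T\B)|$. Exchanging the two simplicial directions identifies $\RR_n\RR_p^\T\A$ with $\RR_p^{\RR_n\T}\RR_n\A$, and likewise for $\B$. So $|a_\bullet|\to|b_\bullet|$ is an equivalence. By Theorem \ref{thm:add}, the degeneracies $a_0\to a_p$ and $b_0\to b_p$ are the fibre inclusions of compatible maps to the connected space $|\Q\T|^p$. Hence $a_0\simeq b_0\times_{b_p}a_p$, and $b_0\to b_p$ is surjective on components. It follows that every simplicial operator induces equivalences on the fibres of $a_\bullet\to b_\bullet$. For such a map of simplicial spaces one has $a_0\simeq b_0\times_{|b_\bullet|}|a_\bullet|$, by descent for colimits of spaces.
\end{proof}

\section{The Theorem of the Heart}

Recall \cite{Sau}, \cite{SW} that a \emph{heart structure} on a stable category $\C$ is a pair of full subcategories $\C_{\ge0}$ and $\C_{\le0}$ with the following properties. Both are closed under extensions, the first is closed under finite colimits and the second under finite limits, and every $X$ has a \emph{decomposition}: a fibre sequence $X'\to X\to X''$ with $X'\in\C_{\le0}$ and $X''\in\C_{\ge1}$. Here $\C_{\ge a}=\C_{\ge0}[a]$ and $\C_{\le b}=\C_{\le0}[b]$. Put $\C_{[a,b]}=\C_{\ge a}\cap\C_{\le b}$ and $\C^\heart=\C_{[0,0]}$. All our heart structures are \emph{bounded}, that is, $\C=\bigcup_m\C_{[-m,m]}$. Shifting a decomposition shows that
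\begin{equation}\label{eq:cover}
\text{every $X\in\C_{\ge a}$ receives a map from $\C^\heart[a]$ with cofibre in $\C_{\ge a+1}$.}
\end{equation}
By induction, $\C_{[a,b]}$ is the closure under extensions of the $\C^\heart[k]$ with $a\le k\le b$. In particular, a duality which preserves $\C^\heart$ exchanges $\C_{\ge0}$ and $\C_{\le0}$.

\begin{definition}
A contravariant functor $G$ from an exact category to spectra is \emph{locally connective} if every class in $\pi_iG(X)$ with $i<0$ is killed by some deflation $Y\to X$. A functor $G:\C^{op}\to\Sp$ is \emph{effaceable} if every class in $\pi_iG(X)$ with $i\le0$ and $X\in\C$ is killed by some map $P\to X$ with cofibre in $\C_{\ge0}$. A bounded heart structure on a Poincar\'e category $(\C,\Phi)$ is \emph{compatible} if $D$ preserves $\C^\heart$ and $\Phi$ is locally connective on $\C^\heart$.
\end{definition}

Both classes of functors are closed under extensions, suspension and filtered colimits, and hence under all colimits.

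\begin{lemma}\label{lem:eff}
An exact functor $G:\C^{op}\to\Sp$ is effaceable if and only if it is locally connective on $\C^\heart$. If $(\C,\Phi)$ is a Poincar\'e category whose duality preserves $\C^\heart$, then the following are equivalent: the heart structure is compatible; $\Lambda$ is effaceable; $\Phi$ is effaceable.
\end{lemma}

\begin{proof}
Let $G$ be effaceable, $E\in\C^\heart$ and $k\ge1$. A class in $\pi_{-k}G(E)=\pi_0G(E[-k])$ is killed by a map $P\to E$ with cofibre in $\C_{\ge1}$. After decomposing $P$ we may assume that $P\in\C_{\le0}$. The fibre of $P\to E$ then lies in $\C^\heart$, so this map is a deflation.

Conversely, let $G$ be locally connective, and take a class in $\pi_iG(X)$ with $i\le0$ and $X\in\C_{\ge-k}$, $k\ge1$. Choose $E[-k]\to X$ as in (\ref{eq:cover}). After composing with the shift of a deflation onto $E$, this map kills the class. The class therefore comes from the cofibre, which lies in $\C_{\ge1-k}$. By induction it is pulled back along a map $X\to Z$ with $Z\in\C_{\ge0}$, and it vanishes on the fibre of that map.

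For $Z\in\C_{\ge0}$ the functor $\hom(-,Z)$ is effaceable, hence locally connective. So $X\mapsto B(X,X)$ is locally connective. It is also effaceable: first restrict along a map $P\to X$ with $P\in\C_{\le-1}$ and cofibre in $\C_{\ge0}$, and then use that $\hom(-,DP)$ is effaceable. Thus $B_{hC_2}$ and its suspension have both properties. Each property therefore holds for $\Phi$ if and only if it holds for $\Lambda$.
\end{proof}

We call an exact subcategory $\E\subset\C^\heart$ \emph{strictly cofinal} if for every $X\in\C^\heart$ there is $E\in\E$ with $X\oplus E\in\E$. In this case a deflation of $\C^\heart$ with target in $\E$ becomes a deflation of $\E$ after adding a suitable object of $\E$ to its source. So functors which are locally connective on $\C^\heart$ are locally connective on $\E$.

\begin{theorem}[Theorem of the Heart]\label{thm:heart}
Let $(\C,\Phi)$ be a Poincar\'e category with a compatible heart structure, and let $\E\subset\C^\heart$ be a strictly cofinal form subcategory, for instance $\C^\heart$ itself. Then
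$$\QF(\E)\longrightarrow\QF(\C)\qquad\text{and}\qquad GW(\E)\longrightarrow GW(\C,\Phi)$$
are homotopy equivalences.
\end{theorem}

The proof needs two lemmas, in which we keep these hypotheses.

\begin{lemma}\label{lem:Rn}
The subcategories $\RR_n(\C_{\ge0})$ and $\RR_n(\C_{\le0})$ form a compatible heart structure on $(\RR_n\C,\Phi_n)$, and $\RR_n\E$ is strictly cofinal in its heart.
\end{lemma}

\begin{proof}
The closure properties, boundedness and the condition on the duality are read off from the graded pieces. To decompose a filtered object $0=X_0\to\dots\to X_{2n+1}$, put $T_0=0$. Inductively, choose a decomposition $G_j\to X_j/T_{j-1}\to Z_j$ and put $T_j=\fib(X_j\to Z_j)$. The graded pieces of $T$ are $G_j\in\C_{\le0}$, and those of $X/T$ are $Z_j/Z_{j-1}\in\C_{\ge1}$, where $Z_0=0$.

The linear part of $\Phi_n$ is $\lim\Lambda(F_{ij})=\Lambda(\colim F)$. Since $\Lambda$ is exact and effaceable, a class of degree $\le0$ is pulled back along a map $\colim F\to Z$ with $Z\in\C_{\ge0}$. It therefore vanishes on the fibre of the adjoint map from $F$ to the constant diagram $Z$. That diagram lies in $\RR_n(\C_{\ge0})$, so Lemma \ref{lem:eff} applies. For strict cofinality, add a split filtered object with suitable graded pieces.
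\end{proof}

\begin{lemma}[Surgery]\label{lem:surgery}
Let $m\ge1$ and $\T=\C^\heart[-m]$. Then the inclusion
$$\QF^\T(\C_{[1-m,m-1]})\longrightarrow\QF^\T(\C_{[-m,m]})$$
is a homotopy equivalence.
\end{lemma}

\begin{proof}
Fix a quadratic space $(X,q)$ with $X\in\C_{[-m,m]}$. Call a map \emph{onto} if its cofibre lies in $\C_{\ge1-m}$. Such maps are closed under composition. If a composite $L\to L'\to X$ with $L,L'\in\T$ is onto, then so is $L'\to X$, because $L'/L\in\C_{\ge-m}$.

Let $\Su\subset\Iso(X)$ be the full subcategory of those $L\in\T$ for which $L\to X$ is onto. Let $\Su'\subset\Su$ have the same objects, and as morphisms the maps with cofibre in $\T$. For an isotropic $L\in\T$, the fibre sequence $X_L\to X/L\to DL$ with $DL\in\C^\heart[m]$ shows that $L\to X$ is onto if and only if $X_L\in\C_{\ge1-m}$. As $X_L$ is self-dual, this means that $X_L\in\C_{[1-m,m-1]}$. By Lemma \ref{lem:slice}, the comma category of our inclusion over $X$ is thus opposite to $\Su'$. By Theorem A it suffices to show that $\Su'$ is contractible.

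For a map $P\to X$ which is onto, let $\J(P)\subset\C_{/P}$ be the full subcategory of those $L\to P$ with $L\in\T$ for which $L\to X$ is onto. Let $\J'(P)$ be its wide subcategory of maps with cofibre in $\T$. We have $P\in\C_{\ge-m}$, so (\ref{eq:cover}) provides an object $L_1$ of $\J(P)$. The natural maps $L\to L\oplus L_1\leftarrow L_1$ then show that $\J(P)$ and $\J'(P)$ are both contractible.

The comma category of $\Su'\subset\Su$ over $L$ is $\J'(L)$. So this inclusion is a homotopy equivalence, and we are left with $\Su$. Since $\Phi$ is effaceable, some map $P\to X$ which is onto kills $q$. Since $\J(P)$ is non-empty, $\Su$ has an object $L_0$.

Let $\pi:\widetilde\Su\to\Su$ be the right fibration whose fibre over $L$ is the fibre of $I(L\oplus L_0)\to I(L)\times I(L_0)$ at the given isotropic structures. On $\widetilde\Su$ we have natural maps $L\to L\oplus L_0\leftarrow L_0$ in $\Su$, so $|\pi|$ is null-homotopic. On the other hand,
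$$\Phi(L\oplus L_0)=\Phi(L)\oplus B(L,L_0)\oplus\Phi(L_0).$$
So the fibre of $\pi$ over $L$ is naturally the space of null-homotopies of $L\to X\to DL_0$, that is, of lifts of $L\to X$ to $L_0^\perp$. The comma category of $\pi$ over $L$ is therefore $\J(P)$ for $P=L\times_XL_0^\perp$. Here $P\to X$ is onto, because $P\to L$ has cofibre $DL_0$. By Theorem A, $|\pi|$ is an equivalence. As it is also null-homotopic, $\Su$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}]
By Lemma \ref{lem:Rn} we may apply Lemma \ref{lem:surgery} to each $\RR_n\C$. Since $\C^\heart[-m]\subset\C_{[-m,m]}$ and $\C^\heart[1-m]\subset\C_{[1-m,m-1]}$, Corollary \ref{cor:compare} shows that $\QF(\C_{[1-m,m-1]})\to\QF(\C_{[-m,m]})$ is a homotopy equivalence. Passing to the union, so is $\QF(\C^\heart)\to\QF(\C)$.

For $\E\subset\C^\heart$ we use Corollary \ref{cor:compare} with $\T=\E[-1]$. By Lemma \ref{lem:Rn} it suffices to check its hypothesis for $n=0$. Let $X$ be a quadratic space in $\C^\heart$. Let $\Su''$ be the category of all isotropic $L\in\T$ and maps with cofibre in $\T$; it has the initial object $0$. The comma category over $X$ is opposite to the full subcategory $\Su'\subset\Su''$ where $X_L\in\E$. Choose $E\in\E$ with $X\oplus E\in\E$, and give $L^+=L\oplus(DE)[-1]$ the isotropic structure pulled back from $L$. Then $(L^+)^\perp=L^\perp\oplus E$ is an extension of $X\oplus E$ and $(DL)[-1]$, and $X_{L^+}$ is an extension of $(L^+)^\perp$ and $L^+[1]$. Hence $L^+\in\Su'$. The natural map $L\to L^+$ shows that $\Su'\subset\Su''$ is a homotopy equivalence. So $\Su'$ is contractible, and Theorem A applies.

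This proves the first statement. The second follows because $\Q\E\to\Q\C$ is a homotopy equivalence too. That is the Gillet--Waldhausen theorem of \cite{SW}. It is also the first statement for $\Hyp\C=\C\times\C^{op}$ with the Poincar\'e structure $(X,Y)\mapsto\hom(X,Y)$, whose linear part is zero.
\end{proof}

\begin{example}\label{ex:sharp}
It does not suffice that $\Sigma\Phi$ be connective on the heart. Let $k$ be a field, let $\C=\Perf(k)$ with its usual heart, and put
$$\Phi(X)=\hom(X\otimes X,k)_{hC_2}\oplus\hom(X,k[1])\oplus\hom(X,k[-1]).$$
A quadratic space comes with maps $a:X\to k[1]$ and $b:X\to k[-1]$, and so with a scalar $k[-1]\stackrel{Da}{\longrightarrow}DX\simeq X\stackrel{b}{\longrightarrow}k[-1]$. This scalar is additive. It vanishes if $X$ has a Lagrangian, since $Da$ then factors through the Lagrangian and $b$ vanishes on it. So it defines a homomorphism $\pi_0GW(\C,\Phi)\to\pi_0|\QF(\C)|\to k$. The scalar is zero for spaces in the heart. It is non-zero for the hyperbolic space $k[1]\oplus k[-1]$ with $a,b$ the projections. Hence $\pi_0GW(\C^\heart)\to\pi_0GW(\C,\Phi)$ is not surjective.
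\end{example}

\section{From exact categories to stable envelopes}

For exact $\infty$-categories we refer to \cite{Bar}. We write $\hom_\E$ for the connective mapping spectra of the underlying additive category.

\begin{definition}\label{def:form}
An \emph{exact form $\infty$-category} is an exact category $\E$ with a reduced functor $Q:\E^{op}\to\Sp_{\ge0}$ satisfying the following conditions.
\begin{enumerate}
\item The cross effect of $Q$ has the form $B(X,Y)=\hom_\E(X,DY)$ for an exact functor $D:\E^{op}\to\E$, and the map $X\to DDX$ given by the symmetry of $B$ is an equivalence.
\item For every exact sequence $K\to Y\to Z$, the natural map
$$Q(Z)\longrightarrow\fib\big(Q(Y)\to Q(K)\times_{B(K,K)}B(Y,K)\big)$$
is a connective cover, the limits being formed in spectra.
\end{enumerate}
\end{definition}

If $\E$ is an ordinary category and $Q$ is discrete, this is an exact form category with strong duality \cite[Definition 2.1]{Sch24}. By (\ref{eq:F1}), every form subcategory of a Poincar\'e category is an example, with $Q=\tau_{\ge0}\Phi$. We will see that there are no others. We define $\QF(\E)$ and $GW(\E,Q)$ as in Remark \ref{rem:intrinsic}.

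We recall the stable envelope from \cite{Kle} and \cite[\S\S1, 3, 5]{SW}. Let $\C^\oplus$ be the stable subcategory of additive presheaves of spectra on $\E$ generated by the representables. It has a bounded weight structure, with $\C^\oplus_{\ge0}$ generated by $\E$ under finite colimits. Every $P\in\C^\oplus_{\ge0}$ receives a map from an object of $\E$ with cofibre in $\C^\oplus_{\ge1}$. An exact sequence $K\to Y\to Z$ gives an \emph{elementary acyclic} object $A=\cofib(Y/K\to Z)$ of $\C^\oplus$. Let $\Ac$ be the stable subcategory these generate. The stable envelope is the Verdier quotient
$$p:\C^\oplus\longrightarrow\St\E=\C^\oplus/\Ac.$$
It contains $\E$ as an exact subcategory, and exact functors from $\E$ to stable categories extend uniquely to it. It has a bounded heart structure in whose heart $\E$ is strictly cofinal. Conversely, a stable category with a bounded heart structure is the stable envelope of its heart. For an ordinary exact category, $\St\E$ is the bounded derived category.

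Let $(\E,Q)$ be an exact form $\infty$-category. By \cite[Proposition 2.15 and Theorem 2.19]{BGMN}, restriction identifies $2$-excisive functors $(\C^\oplus)^{op}\to\Sp$ with functors $\E^{op}\to\Sp$ of degree at most $2$. Let $\Phi^\oplus$ be the extension of $Q$. Its cross effect is $\hom(X,DY)$ for the exact extension of $D$, since this holds on $\E$. So $\Phi^\oplus$ is a Poincar\'e structure. The dual of an elementary acyclic is $A'[-2]$, where $A'$ belongs to the dual exact sequence. Hence $\Ac$ is closed under $D$. By \cite[\S1.1]{CDH2}, the left Kan extension $\Phi$ of $\Phi^\oplus$ along $p^{op}$ is then a Poincar\'e structure on $\St\E$ with the induced duality. It is given by the filtered colimit
\begin{equation}\label{eq:Kan}
\Phi(pX)=\colim_{X'\to X}\Phi^\oplus(X')
\end{equation}
over the maps with cofibre in $\Ac$.

The following is our main result.

\begin{theorem}\label{thm:main}
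Let $(\E,Q)$ be an exact form $\infty$-category. Then $Q\to\Phi|_\E$ is a connective cover, the heart structure of $\St\E$ is compatible with $\Phi$, and the maps
$$\QF(\E)\longrightarrow\QF(\St\E)\qquad\text{and}\qquad GW(\E,Q)\longrightarrow GW(\St\E,\Phi)$$
are homotopy equivalences.
\end{theorem}

\begin{proof}
We work in $\C^\oplus$, and write $B$ for the cross effect of $\Phi^\oplus$. A spectrum is $n$-truncated if its homotopy vanishes above degree $n$. Let $A$ be the elementary acyclic of $K\to Y\to Z$. Since $K$ is the fibre of $Y\to Z$ in $\E$, the presheaf $A$ is discrete, and $A(E)$ is the cokernel of $\pi_0\hom_\E(E,Y)\to\pi_0\hom_\E(E,Z)$. So for $P\in\C^\oplus_{\ge0}$ the spectrum $\hom(P,A)$ is $0$-truncated, and $B(P,A)=\hom(P,A'[-2])$ is $(-2)$-truncated.

By (\ref{eq:F1}) and Definition \ref{def:form} (2), the fibre of $\Phi^\oplus(Z)\to\Phi^\oplus(Y/K)$ is $(-2)$-truncated. Applying (\ref{eq:F2}) to $Y/K\to Z\to A$ shows that $\Phi^\oplus(A)$ is $(-2)$-truncated. Applying it to $A[k-1]\to0\to A[k]$ shows the same for $\Phi^\oplus(A[k])$, for all $k\ge0$. Now consider a fibre sequence
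$$P'\longrightarrow P\longrightarrow A[k],\qquad P',P\in\C^\oplus_{\ge0},\quad k\ge0.$$
By (\ref{eq:F2}) again, $\Phi^\oplus(P)\to\Phi^\oplus(P')$ has $(-2)$-truncated fibre, so it is an isomorphism on $\pi_i$ for $i\ge0$. Call a finite composite of such maps $P'\to P$ a \emph{refinement}.

We claim that every map $P\to N$ with $P\in\C^\oplus_{\ge0}$ and $N\in\Ac$ vanishes on a refinement of $P$. The objects $N$ for which this holds for all $P$ are closed under extensions, so we may take $N=A[k]$. If $k<0$ the map is already null. If $k>0$ its fibre is a refinement. If $k=0$, choose $E\to P$ with $E\in\E$ and $P/E\in\C^\oplus_{\ge1}$. Lift $E\to A$ to a map $E\to Z$, and let $A_0$ be the elementary acyclic of the pulled back sequence $K\to Y_0\to E$. By the description of $A$ as a cokernel, $A_0$ is the image of the map of presheaves $\pi_0E\to A$. This is also the image of $\pi_0P\to A$, so $P\to A$ factors through $A_0$. The fibre of $P\to A_0$ is an extension of $Y_0/K$ and $P/E$. It lies in $\C^\oplus_{\ge0}$, and is the required refinement.

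Let $X\in\E$. By the claim, through every map $X'\to X$ in (\ref{eq:Kan}) there factors a refinement of $X$. Hence $\pi_iQ(X)\to\pi_i\Phi(X)$ is surjective and injective for $i\ge0$. This is the first assertion.

The linear part of $\Phi^\oplus$ is connective on $\E$, being a cofibre of connective spectra there. For $T\in\C^\oplus_{\le-1}$ it is therefore $1$-connective. So is $B(T,T)$, and hence so is $\Phi^\oplus(T)$. By (\ref{eq:Kan}), a class of $\Phi$ of degree $\le0$ is represented in some $\Phi^\oplus(X')$. It is killed by a map $T\to X'$ with $T\in\C^\oplus_{\le-1}$ and cofibre in $\C^\oplus_{\ge0}$. Thus $\Phi$ is effaceable. The duality preserves $\E$, and hence the heart. By Lemma \ref{lem:eff} the heart structure is compatible, and Theorem \ref{thm:heart} finishes the proof.
\end{proof}

The next proposition shows in particular that the first two assertions of the theorem determine $\Phi$ among the Poincar\'e structures with the given duality.

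\begin{proposition}\label{prop:recog}
Let $\E$ be a form subcategory of a Poincar\'e category $(\C',\Phi')$, and put $Q=\tau_{\ge0}\Phi'|_\E$. The inclusion extends to a Poincar\'e functor $\phi:(\St\E,\Phi)\to(\C',\Phi')$. If $\Phi'$ and the functors $\hom_{\C'}(-,E)$, $E\in\E$, are locally connective on $\E$, then $\phi$ is fully faithful and $\Phi\simeq\Phi'\phi$.
\end{proposition}

\begin{proof}
The map $Q\to\Phi'|_\E$ extends to $\Phi^\oplus\to\Phi'\phi p$, which is adjoint to a map $\Phi\to\Phi'\phi$. The result preserves dualities on $\E$, and hence everywhere.

Let $G$ be the cofibre of $\hom_{\St\E}(-,E)\to\hom_{\C'}(\phi(-),E)$. On $\E$, both terms are locally connective and the map is an isomorphism on $\pi_i$ for $i\ge0$. So on $\E$ we have $\pi_iG=0$ for $i>0$, and every class of $G$, in any degree, is killed by a deflation. If $\pi_{i+1}G$ vanishes on $\E$, then exactness of $G$ shows that deflations induce injections on $\pi_iG$. By descending induction $G$ vanishes on $\E$, and hence on $\St\E$. So $\phi$ is fully faithful. Then $\Phi\to\Phi'\phi$ is an equivalence on cross effects. Its cofibre is therefore exact, and vanishes by the same argument.
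\end{proof}

\part{Form categories with weak equivalences}

\section{The category of cones}

A class of \emph{weak equivalences} on an exact form $\infty$-category $(\E,Q)$ is a class $w$ of maps which contains the equivalences, satisfies two out of three, and is closed under $D$, retracts, push-outs along inflations and pull-backs along deflations. Such a class is closed under extensions, because an extension of two maps is a push-out of one followed by a pull-back of the other \cite[Lemma 7.1]{Sch24}.

Let $w\Quad(\E)$ be the category of objects with a form whose associated map $X\to DX$ lies in $w$, and of form-preserving maps in $w$. A map in $\RR_n\E$ is a weak equivalence if its graded pieces are. We put
$$GW(\E,w,Q)=\fib\big(|w\Quad(\RR_\bullet\E)|\longrightarrow|w\RR_\bullet\E|\big).$$
For ordinary categories this is the space of \cite[\S7]{Sch24}. There the double dual identification need only lie in $w$, but \cite[Lemma 8.2]{Sch24} reduces that case to ours.

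For the rest of the paper we write $(\C,\Phi)$ for the stable envelope of $(\E,Q)$. The \emph{category of cones} $\HH\subset\C_{[0,1]}$ is the full subcategory of the cofibres of maps in $w$.

\begin{lemma}\label{lem:cones}
A map of $\E$ lies in $w$ if and only if its cofibre lies in $\HH$. Moreover, $\HH$ is a form subcategory of $(\C,\Sigma\Phi)$, and it is closed under retracts in $\C$.
\end{lemma}

\begin{proof}
Let $f':X'\to Y'$ be the pull-back of a map $f:X\to Y$ of $\E$ along a deflation. We first show that $f'\in w$ implies $f\in w$. The map $X'\to Y'\oplus X$ has cofibre $Y$, so it is an inflation. The push-out of $f'$ along it is the map from the last two summands to the cofibre of $X'\to Y'\oplus Y'\oplus X$, where the first two components are $-f'$ and $f'$. Adding the first coordinate to the second identifies this push-out with $1_{Y'}\oplus f$. So $f$ is a retract of a map in $w$.

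Now let $X\to Y$ and $X_1\to Y_1$ be maps of $\E$ with the same cofibre $H$. Then $P=Y\times_HY_1$ lies in $\E$, and both projections are deflations. The map $\fib(P\to H)\to P$ is the pull-back of each of the two given maps. This proves the first statement.

Let $H'\to H\to H''$ be a fibre sequence in which $H'=Y'/X'$ and $H''=Y''/X''$ are cofibres of weak equivalences. Since $\hom(-,H')$ is locally connective, we may pull back along a deflation and assume that $Y''\to H''\to H'[1]$ is null. Then $Y''\to H''$ lifts to $H$. The map $\fib(Y'\oplus Y''\to H)\to Y'\oplus Y''$ is an extension of the two weak equivalences, so $H\in\HH$. The duality $D[1]$ of $\Sigma\Phi$ sends the cofibre of $f$ to that of $Df$, so it preserves $\HH$.

Finally, $\C_{[0,1]}$ is closed under retracts \cite[Lemma 2.1]{HM}. By (\ref{eq:cover}) and strict cofinality, each of its objects is the cofibre of a map of $\E$. If $\cofib(f)\oplus\cofib(g)\in\HH$, then $f\oplus g\in w$ by the first statement, and so $f\in w$.
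\end{proof}

We write $(\D,\Psi)$ for the stable envelope of $(\HH,\tau_{\ge0}\Sigma\Phi)$. Since $\HH$ is closed under retracts in $\C$, it is weakly idempotent complete, and so $\D^\heart=\HH$. Proposition \ref{prop:recog} gives a Poincar\'e functor
$$\phi:(\D,\Psi)\longrightarrow(\C,\Sigma\Phi)$$
with $\phi(\D_{\ge0})\subset\C_{\ge0}$ and $\phi(\D_{\le0})\subset\C_{\le1}$.

\section{The Localisation Theorem}

We use the following facts from \cite{CDH2} about the Grothendieck-Witt spectrum $\GWs$ of a Poincar\'e category. Here $\Ks$ is the connective $K$-theory spectrum.
\begin{enumerate}
\item[(G1)] $\Omega^\infty\GWs(\C,\Phi)\simeq GW(\C,\Phi)$ and $\Omega^\infty\Sigma\GWs(\C,\Omega\Phi)\simeq|\QF(\C,\Phi)|$.
\item[(G2)] $\GWs$ sends Poincar\'e--Verdier sequences to fibre sequences.
\item[(G3)] $\GWs(\Hyp\C)\simeq\Ks(\C)$, and the degeneracy $\GWs(\C)\to\GWs(\RR_p\C)$ has cofibre $\Ks(\C)^p$.
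\end{enumerate}

\begin{theorem}[Localisation]\label{thm:loc}
For every exact form $\infty$-category with weak equivalences $(\E,w,Q)$, there is a homotopy equivalence
$$GW(\E,w,Q)\simeq\Omega^\infty\cofib\big(\GWs(\D,\Omega\Psi)\stackrel{\phi}{\longrightarrow}\GWs(\C,\Phi)\big)$$
under $GW(\E,Q)$. In particular, there is a homotopy fibration
$$GW(\E,Q)\longrightarrow GW(\E,w,Q)\longrightarrow|\QF(\HH)|.$$
\end{theorem}

We will resolve $(\E,w)$ by exact form categories without weak equivalences, as in \cite[Lemma 8.3]{Sch24}, and apply Theorem \ref{thm:heart} in each degree.

Let $\G_p(\C)$ be the kernel of evaluation at the last vertex on $\RR_{p+1}(\C,\Sigma\Phi)$. This is a simplicial Poincar\'e category. An object $F$ is a filtration of $0$, that is, a chain
$$X_0\to X_1\to\dots\to X_k,\qquad k=2p+1,\quad X_k=F_{p,p+1},$$
and the duality is $(DX)_j=D(X_{k-j})$. Restriction to $[p]$ gives a Poincar\'e functor $\partial:\G_p(\C)\to\RR_p(\C,\Sigma\Phi)$, which sends the chain to the filtered object $(X_j/X_0)_j$. Its kernel consists of the constant chains, and is $(\C,\Phi)$. For $p=0$ this is the metabolic sequence, which is a split Poincar\'e--Verdier sequence. For general $p$ it is a base change of that sequence, by the Segal condition. Split Poincar\'e--Verdier sequences are stable under base change \cite[\S1.2]{CDH2}. So we have one more such sequence,
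\begin{equation}\label{eq:P}
(\C,\Phi)\longrightarrow\PP_p:=\G_p(\C)\times_{\RR_p(\C,\Sigma\Phi)}\RR_p(\D,\Psi)\longrightarrow\RR_p(\D,\Psi).
\end{equation}
Let $\E_p\subset\G_p(\C)$ be the form subcategory of chains of weak equivalences in $\E$.

\begin{lemma}\label{lem:res}
We have $GW(\E,w,Q)\simeq|p\mapsto GW(\E_p)|$.
\end{lemma}

\begin{proof}
An isotropic object of the zero space in $(\C,\Sigma\Phi)$ is an object $L$ with a form in $\Phi(L)$. Here $L^\perp=DL$, and $L\to L^\perp$ is the map associated with the form. So Lemma \ref{lem:slice} identifies $i\Quad(\E_\bullet)$ with the nerve of $w\Quad(\E)^{op}$, by taking the first half of a chain. Further, $i\E_\bullet$ is the edgewise subdivision of the nerve of $w\E$, and taking the first half of a chain is an equivalence on realisations. The same holds for $\RR_n\E$, naturally in $n$, and $(\RR_n\E)_p=\RR_n(\E_p)$. Hence $GW(\E,w,Q)$ is the fibre of the realisation of $|\QF(\E_\bullet)|\to|\Q\E_\bullet|$. Each $|\Q\E_p|$ is connected, so the fibre commutes with realisation.
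\end{proof}

\begin{lemma}\label{lem:P}
We have $GW(\E_p)\simeq GW(\PP_p)$, naturally in $[p]$.
\end{lemma}

\begin{proof}
An object of $\PP_p$ is a pair $(X,H)$ of a chain $X$ and a filtered object $0=H_0\to\dots\to H_k$ of $\D$, with an equivalence $\partial X\simeq\phi H$. By the Segal condition, the Poincar\'e structure $\Theta$ of $\PP_p$ sits in a fibre sequence
\begin{equation}\label{eq:Theta}
\Phi(X_k)\longrightarrow\Theta(X,H)\longrightarrow\Psi_p(H).
\end{equation}
Let $(\PP_p)_{\ge0}$ consist of the pairs with all $X_j\in\C_{\ge0}$ and $H\in\RR_p(\D_{\ge0})$, and define $(\PP_p)_{\le0}$ in the same way. The duality exchanges the two. We show that they form a compatible heart structure; only decompositions and effaceability need an argument.

Given $(X,H)$ and a fibre sequence $H'\to H\to H''$, let $(P,H')$ be the fibre of $(X,H)\to(\phi H'',H'')$. Given further a fibre sequence $G\to P_k\to Z$, let $(X',H')$ be the fibre of the map from $(P,H')$ to the constant chain $(Z,0)$. The cofibre of $(X',H')\to(X,H)$ is an extension of $(Z,0)$ and $(\phi H'',H'')$, and
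$$X'_j=\fib\big(G\to\phi(H'_k/H'_j)\big).$$
By Lemma \ref{lem:Rn} we can choose both fibre sequences to be decompositions. Then the cofibre lies in $(\PP_p)_{\ge1}$, and $X'_j\in\C_{\le0}$ since $\phi(\D_{\le0})\subset\C_{\le1}$. So we have decomposed $(X,H)$.

Next take a class of degree $\le0$ in $\Theta(X,H)$. By Lemmas \ref{lem:eff} and \ref{lem:Rn} we can choose $H'\to H$ to kill its image in $\Psi_p(H)$, with $H''\in\RR_p(\D_{\ge0})$. By (\ref{eq:Theta}), its restriction to $(P,H')$ lifts to $\Phi(P_k)$. Choose $G\to P_k$ to kill this lift, with $Z\in\C_{\ge0}$. The class then vanishes on $(X',H')$. So $\Theta$ is effaceable.

Let $\E'_p\subset\PP_p$ consist of the pairs with all $X_j\in\E$ and $H\in\RR_p\HH$. Adding constant chains shows that this form subcategory is strictly cofinal in the heart. So $GW(\E'_p)\simeq GW(\PP_p)$, by Theorem \ref{thm:heart}. The functor $\phi$ is the identity on the exact category $\HH$, and by Theorem \ref{thm:main} it is an equivalence on spaces of forms there. By Lemma \ref{lem:cones}, the projection $\E'_p\to\E_p$ is therefore an equivalence of exact form $\infty$-categories. We conclude by Remark \ref{rem:intrinsic}.
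\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By (\ref{eq:P}), (G2) and (G3), the degeneracy $\GWs(\PP_0)\to\GWs(\PP_p)$ has connective cofibre. It is split injective, so it is an isomorphism on negative homotopy groups. Thus $\tau_{<0}\GWs(\PP_\bullet)$ is constant. Since $\Omega^\infty$ commutes with realisations of connective spectra, Lemmas \ref{lem:res} and \ref{lem:P} give
$$GW(\E,w,Q)\simeq|\Omega^\infty\GWs(\PP_\bullet)|\simeq\Omega^\infty|\GWs(\PP_\bullet)|.$$
The functor $\phi$ maps the sequence $(\D,\Omega\Psi)\to\G_\bullet(\D)\to\RR_\bullet(\D,\Psi)$ to (\ref{eq:P}), and is the identity on the last terms. So $\GWs(\PP_\bullet)$ is the push-out of
$$\GWs(\C,\Phi)\longleftarrow\GWs(\D,\Omega\Psi)\longrightarrow\GWs(\G_\bullet(\D)).$$
The unused last degeneracy of $\RR_{\bullet+1}\D$ is an extra degeneracy for $\G_\bullet(\D)\to0$. So the right-hand term realises to zero, which proves the first statement. The fibration follows from (G1) and from Theorem \ref{thm:main}, applied to $\E$ and to $\HH$.
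\end{proof}

\section{Weak equivalences and chain complexes}

Let $\N\subset\C$ be the thick subcategory generated by $\HH$. The \emph{derived category} of $(\E,w)$ is $\C/\N$, with the Poincar\'e structure left Kan extended from $\Phi$. For an ordinary category $\E$, it is the localisation of $\Ch_b\E$ at the class $\bar w$ of chain maps with cone in $\N$. This is the class of weak equivalences generated by $\quis$ and $w$. Since $\phi$ takes values in $\N$, Theorem \ref{thm:loc} gives a map
\begin{equation}\label{eq:comp}
GW(\E,w,Q)\longrightarrow GW(\C/\N).
\end{equation}

\begin{theorem}\label{thm:pos}
Suppose that every map from an object of $\HH$ to an object of $\C_{\ge2}$ is killed by a deflation of $\HH$. Then (\ref{eq:comp}) is a homotopy equivalence. The hypothesis holds in each of the following cases.
\begin{enumerate}
\item All exact sequences of $\E$ split.
\item Every object of $\E$ receives a deflation from an acyclic object, that is, from an object $A$ such that $0\to A$ lies in $w$.
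\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_0\in\HH$. A map $H\to H_0[1]$ with $H\in\HH$ is killed by the extension it classifies. Together with the hypothesis, this shows that $\hom_\C(-,H_0)$ is locally connective on $\HH$. Hence so is $H\mapsto\Sigma B(H,H)_{hC_2}$. Since $\Lambda$ is effaceable, a negative class of $\Sigma\Lambda(H)$ is pulled back from an object of $\C_{\ge2}$. So $\Sigma\Lambda$, and with it $\Sigma\Phi$, is locally connective on $\HH$. By Proposition \ref{prop:recog}, $\phi$ identifies $(\D,\Omega\Psi)$ with a full Poincar\'e subcategory of $(\C,\Phi)$.

We show that $\D$ is closed under retracts in $\C$. Let $X\oplus X'\in\D_{[a,b]}$. If $a=b$, then $X\in\D$ by Lemma \ref{lem:cones}. Otherwise choose $T\to X\oplus X'$ with $T\in\HH[a]$ and cofibre in $\D_{\ge a+1}$. This map factors through the diagonal of $T$ and the sum $T\oplus T\to X\oplus X'$ of its two components. It follows that $X/T\oplus X'/T\in\D_{[a+1,b]}$. By induction $X/T\in\D$, and so $X\in\D$. Thus $\D=\N$, and the first statement follows from Theorem \ref{thm:loc} and (G2).

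In case (1) the heart structure is a weight structure, so all maps from $\C_{\le1}$ to $\C_{\ge2}$ are null. In case (2), let $H$ be the cofibre of a weak equivalence $X\to Y$, and let $H\to Z$ be a map with $Z\in\C_{\ge2}$. Some deflation $A\to Y$ of $\E$ kills $Y\to Z$, and we may take $A$ acyclic. Then $X\times_YA$ is acyclic too, and it is the fibre of $A\to H$. So $A\to H$ is a deflation of $\HH$.
\end{proof}

Case (2) includes all categories with a symmetric cone, whether or not it is strong, and it requires no functorial choices. Some hypothesis is needed, however.

\begin{theorem}\label{thm:neg}
For every field $k$ there is an ordinary exact category with weak equivalences $(\E,w)$ such that
$$K_i(\Ch_b\E,\bar w)\cong K_i(\E,w)\oplus K_{i-1}(k),\qquad i\ge1.$$
If $k$ is finite, the hyperbolic form category of $(\E,w)$ and its category of bounded complexes have Grothendieck-Witt spaces which are not homotopy equivalent.
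\end{theorem}

\begin{proof}
Let $(\E,w)$ be any exact category with weak equivalences. Its hyperbolic form category $\E\times\E^{op}$ has Grothendieck-Witt space $K(\E,w)$ \cite[\S7]{Sch24}. By Proposition \ref{prop:recog} its stable envelope is $\Hyp\C$, and its category of cones is the hyperbolic category of $\HH$. So Theorem \ref{thm:loc} and (G3) give the first of the equivalences
\begin{equation}\label{eq:K}
\begin{aligned}
K(\E,w)&\simeq\Omega^\infty\cofib\big(\Ks(\D)\to\Ks(\C)\big),\\
K(\Ch_b\E,\bar w)&\simeq\Omega^\infty\cofib\big(\Ks(\N)\to\Ks(\C)\big).
\end{aligned}
\end{equation}
The second is Waldhausen's fibration theorem \cite[Theorem 1.8.2]{TT}.

We use affine space with a doubled origin, whose lack of vector bundles is well known from \cite[Exercise 8.6]{TT}. Let $S=\mathbb A^3_k$ and $U=S\smallsetminus\{0\}$. Let $X=S\cup_US$, with projection $\pi:X\to S$. Let $\C$ be the stable category of diagrams
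$$P_1|_U\longrightarrow V\longleftarrow P_2|_U,\qquad P_1,P_2\in\Perf(S),\quad V\in\Perf(U).$$
Perfect complexes on $S$ and $U$ are bounded complexes of vector bundles, so Tor-amplitude defines bounded heart structures on $\Perf(S)$ and $\Perf(U)$. Applied to the three entries, it defines one on $\C$. Indeed, choose decompositions $P'_i\to P_i\to P''_i$ and $G\to V/(P'_1\oplus P'_2)|_U\to Z$, and take the diagram with entries $P_1'$, $P_2'$ and $\fib(V\to Z)$. The heart $\E$ is the ordinary exact category of such diagrams of vector bundles, and $\C=\St\E$.

By Zariski descent, the diagrams in which both arrows are equivalences form a thick subcategory $\Perf(X)\subset\C$. Let $w$ be the class of maps of $\E$ with cofibre in $\Perf(X)$. This is a class of weak equivalences, and
$$\HH=\Perf(S)_{[0,1]}\times_{\Perf(U)}\Perf(S)_{[0,1]}.$$
For $P,P'\in\Perf(S)_{[0,1]}$, the fibre of $\hom_S(P,P')\to\hom_U(P,P')$ is the local cohomology of $P^\vee\otimes P'$ at the origin. That complex has Tor-amplitude in $[-1,1]$, and the local cohomology of $\mathcal O_S$ lies in homological degree $-3$. So the fibre is $(-2)$-truncated, and $\Perf(S)_{[0,1]}\to\Perf(U)$ is fully faithful. Hence $\pi^*:\Perf(S)_{[0,1]}\to\HH$ is an equivalence. It is exact, and so is its inverse, restriction to a chart. Now $\Perf(S)_{[0,1]}$ is the heart of the heart structure $(\Perf(S)_{\ge0},\Perf(S)_{\le1})$. Therefore $\D=\Perf(S)$ and $\phi=\pi^*$.

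The pull-back to $X$ of the residue field of the origin is the sum of the residue fields of the two origins. So $\N$ contains every perfect complex supported at the second origin. Modulo these, a perfect complex on $X$ is determined by its restriction to the first chart \cite[\S5]{TT}, and so is equivalent to one pulled back from $S$. Hence $\N=\Perf(X)$.

By Quillen's localisation and d\'evissage theorems \cite{Qui}, $\Ks(X)\simeq\Ks(S)\oplus\Ks(k)$. The first summand is included by $\pi^*$, and the second by push-forward from the second origin. On the second summand, the map to $\Ks(\C)$ factors through the push-forward $\Ks(k)\to\Ks(S)$, which is null by the Koszul resolution and additivity. So the second cofibre in (\ref{eq:K}) is the sum of the first and $\Sigma\Ks(k)$. This proves the formula.

Finally, $\Ks(\C)\simeq\Ks(S)^2\oplus\Ks(U)$ by additivity, with $\Ks(S)\simeq\Ks(k)$ and $\Ks(U)\simeq\Ks(k)\oplus\Sigma\Ks(k)$. If $k$ is finite, $K_1(\E,w)$ is therefore finitely generated, and so it is not isomorphic to $K_1(\Ch_b\E,\bar w)\cong K_1(\E,w)\oplus\mathbb Z$.
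\end{proof}

\end{document}
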